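\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\kernl}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,{\mathrm d}}
\newcommand{\db}{{\mathrm d}}
\newcommand{\lm}{\mathbf{x}}
\newcommand{\lmy}{\mathbf{y}}
\newcommand{\lmz}{\mathbf{z}}
\newcommand{\mom}{\mathbf{p}}
\newcommand{\act}{\mathcal{A}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Minimizing geodesics in incomplete landmark space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Landmark matching asks for a shortest path between two configurations of distinct points in $\R^d$, for the Riemannian metric defined by a radial kernel $\kernl$. The Hopf--Rinow theorem supplies such a path when landmark space is complete, but it says nothing about rough kernels, among them the kernel of the $H^2$ metric in three dimensions. We identify a condition weaker than completeness which governs this problem, namely the divergence of $\int_0^1(\kernl(0)-\kernl(r))^{-1}\dd r$. If the integral converges then, in every dimension and for every number $n\geq2$ of landmarks, an open set of matching problems has no solution. If it diverges, matching is always solvable on the line, and in higher dimensions only a simultaneous collision of three or more landmarks can obstruct it. We further prove that, for Lipschitz kernels, geodesics of small total momentum are unique global minimizers, with a bound that is independent of the dimension and of the number and positions of the landmarks. For Sobolev metrics of order $s$, both thresholds lie at $s=(d+1)/2$, half a derivative below completeness.
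\end{abstract}

\section{Introduction}

Diffeomorphic shape analysis compares two shapes by the least kinetic energy of a flow that carries one onto the other, see~\cite{younes}. For shapes described by finitely many labeled points, this is the landmark matching problem of Joshi and Miller~\cite{JM}. Its solutions are the minimizing geodesics of a finite-dimensional Riemannian manifold, whose geometry is studied in~\cite{MMM}. Registration computes these geodesics, and statistical methods use their initial momenta as coordinates for the data. Both therefore need to know that a minimizing geodesic exists, and when a computed geodesic is the minimizing one.

For $n\geq 2$ and $d\geq 1$, we consider
\begin{displaymath}
    M=\{\lm=(x_1,\dots,x_n)\in\R^{nd}:x_i\neq x_j\text{ for }i\neq j\}
\end{displaymath}
with the Riemannian metric $g$ whose cometric is $g^{ij}(\lm)=\kernl(|x_i-x_j|)I_d$. We normalize $\kernl(0)=1$ and assume that $\kernl$ is continuous, non-constant and positive-definite in every dimension. By Schoenberg~\cite{schoenberg}, this means that
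\begin{equation}\label{eq:mixture}
    \kernl(r)=\int_{[0,\infty)}e^{-\lambda r^2}\mu(\db\lambda)
\end{equation}
for a probability measure $\mu$ not concentrated at zero. The class contains the Gaussian kernels and the kernels of the Sobolev operators $(1-\Delta)^s$ with $s>d/2$. Throughout, we write
\begin{displaymath}
    \psi(r)=\kernl(0)-\kernl(r).
\end{displaymath}

We call $(M,g)$ \emph{geodesically convex} if any two points of the same connected component are joined by a geodesic whose length is their Riemannian distance. Results of this kind for sufficiently smooth kernels are surveyed in~\cite[Section~9.3]{BBM}. The widest sufficient condition known to us comes from combining the Hopf--Rinow theorem with the following result.

\begin{theorem}[Habermann--Preston--Sommer~\cite{HPS}]\label{thm:HPS}
    For all $n\geq2$ and $d\geq1$, the manifold $(M,g)$ is geodesically complete if and only if $\int_0^1\psi(r)^{-1/2}\dd r=\infty$.
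\end{theorem}

For Sobolev metrics, this requires $s\geq d/2+1$. It leaves out the widely used $H^2$ metric of Beg, Miller, Trouv\'e and Younes~\cite{beg} on $\R^3$, whose kernel is $\kernl(r)=e^{-r}$ up to scaling. For such kernels, two landmarks can be brought together at finite cost. There is also an incentive to do so, because nearby landmarks share the cost of their motion, an effect called carpooling in~\cite{MMM}. The question is whether an optimal path ever takes up this incentive.

\medskip

In this article, we show that the relevant condition is the one of Theorem~\ref{thm:HPS} with the square root removed.

\begin{theorem}\label{thm:main}
    For all $n\geq2$ and $d\geq1$, geodesic convexity of $(M,g)$ implies
    \begin{equation}\label{eq:criterion}
        \int_0^1\frac{\db r}{\kernl(0)-\kernl(r)}=\infty.
    \end{equation}
    If $d=1$ or $n=2$, then $(M,g)$ is geodesically convex if and only if~\eqref{eq:criterion} holds.
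\end{theorem}

Theorem~\ref{thm:main} follows from three propositions, each of which says somewhat more.

\begin{proposition}[Failure of geodesic convexity]\label{propn:failure}
    Let $n\geq2$ and $d\geq1$, and suppose that~\eqref{eq:criterion} fails. Then there is a non-empty open set of pairs $(\lm,\lmy)$, with $\lm$ and $\lmy$ in the same component of $M$, which are not joined by a minimizing geodesic. It can be chosen so that $\dist(\lm,\lmy)$ is arbitrarily small.
\end{proposition}

We prove this by translating a close pair of landmarks. A differential inequality shows that an optimal path would have to merge the pair along the way.

For the converse, we minimize the action over paths in $\R^{nd}$ that are allowed to contain collisions. Such \emph{relaxed minimizers}, defined in Section~\ref{sec:paths}, always exist, and one without collisions is a minimizing geodesic.

\begin{proposition}[Geodesic convexity on the line]\label{propn:line}
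    Let $d=1$ and $n\geq2$, and suppose that~\eqref{eq:criterion} holds. Then no relaxed minimizer between two points of the same component of $M$ contains a collision.
\end{proposition}

The proof uses the ordering of the line to show that all but one of the colliding landmarks are carried passively by the flow. Condition~\eqref{eq:criterion} then acts as an Osgood uniqueness condition for that flow.

\begin{proposition}[Exclusion of two-landmark collisions]\label{propn:binary}
    Let $d\geq2$ and $n\geq2$, and suppose that~\eqref{eq:criterion} holds. If a relaxed minimizer between two points of $M$ contains a collision, then at some time at least three of its landmarks coincide.
\end{proposition}

For $d\geq2$ and $n\geq3$, we do not settle whether~\eqref{eq:criterion} implies geodesic convexity. Proposition~\ref{propn:binary} reduces this question to multiple collisions, and it gives a minimizing geodesic for every pair of configurations that are closer to each other than a triple collision would allow, see Corollary~\ref{cor:triple}.

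\medskip

Our second theorem holds in full generality. It shows that, once momentum is measured by $\sum_i|p_i|$, the exponential map is defined and minimizing on a ball whose radius does not shrink as landmarks are added or approach each other.

\begin{theorem}[Uniformly minimizing geodesics]\label{thm:uniform}
    There is an absolute constant $c>0$ with the following property. Suppose that $\Lambda=\sup_{r>0}\psi(r)/r$ is finite. Then, for all $n\geq2$, $d\geq1$ and $\lm\in M$, every geodesic starting from $\lm$ with
    \begin{displaymath}
        \sum_{i=1}^n|p_i(0)|\leq\frac{c}{\Lambda}
    \end{displaymath}
    exists on $[0,1]$, changes each distance $|x_i-x_j|$ by a factor between $\frac12$ and $2$, and is the unique relaxed minimizer between its endpoints. In particular, it is the unique minimizing geodesic.

    Conversely, if these conclusions hold with some $\eta>0$ in place of $c/\Lambda$, then $\Lambda\leq1/\eta$.
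\end{theorem}

To our knowledge, such a uniform bound is new even for the Gaussian kernel. It yields a unique global solution of inexact landmark matching whenever the data term is convex and has small weight, uniformly in $n$, see Corollary~\ref{cor:inexact}.

For the Sobolev operator $(1-\Delta)^s$, the function $\psi(r)$ is comparable near zero to $r^{2s-d}$ if $s<d/2+1$, to $r^2\log(1/r)$ if $s=d/2+1$, and to $r^2$ otherwise. The results therefore read as follows.
\begin{center}
\begin{tabular}{l|c|c|c}
    order & complete & geodesically convex & Theorem~\ref{thm:uniform} applies\\\hline
    $d/2<s<(d+1)/2$ & no & for no $n$ and $d$ & no\\
    $(d+1)/2\leq s<d/2+1$ & no & yes if $d=1$ or $n=2$ & yes\\
    $s\geq d/2+1$ & yes & yes & yes
\end{tabular}
\end{center}
The $H^2$ metric on $\R^3$ and the Camassa--Holm metric on $\R$ lie exactly at the new threshold.

\medskip

That minimizers avoid singularities which other trajectories reach is familiar from Marchal's lemma for the $n$-body problem~\cite{marchal} and from Wolpert's theorem on the Weil--Petersson metric~\cite{wolpert}. We do not use their methods. The closest work on diffeomorphism groups concerns the $H^1$ metric in one dimension. Di~Marino, Natale, Tahraoui and Vialard~\cite{DNTV} construct relaxed minimizers among monotone maps of an interval. They, and Gallou\"et and Vialard~\cite{GV}, also prove that smooth solutions minimize for short times, in the spirit of Brenier's theorem for ideal fluids~\cite{brenier}. Theorem~\ref{thm:uniform} is a statement of this type for point momenta, whose velocity fields need not be $C^1$.

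\subsection{Paper outline}
In Section~\ref{sec:paths}, we introduce relaxed minimizers and separate the motion of a cluster from that of the other landmarks. We prove Proposition~\ref{propn:failure} in Section~\ref{sec:failure} and Proposition~\ref{propn:line} in Section~\ref{sec:line}. Section~\ref{sec:binary} treats two-landmark collisions and completes the proof of Theorem~\ref{thm:main}. In Section~\ref{sec:uniform}, we establish Theorem~\ref{thm:uniform} and apply it to inexact matching.

\section{Landmark paths with collisions}\label{sec:paths}

Set $K(z)=\kernl(|z|)$ and $K_x=K(\cdot-x)$. Let $V$ be the Hilbert space of vector fields on $\R^d$ with reproducing kernel $K(x-y)I_d$, and denote its norm by $\|\cdot\|$. Since $\langle w,K_xp\rangle_V=w(x)\cdot p$ for $p\in\R^d$, we have
\begin{equation}\label{eq:modulus}
    |w(x)|\leq\|w\|\quad\text{and}\quad |w(x)-w(y)|\leq\sqrt{2\psi(|x-y|)}\,\|w\|.
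\end{equation}
The functions $K_x$ for distinct $x$ are linearly independent. Geodesics on $M$ are the solutions of Hamilton's equations
\begin{equation}\label{eq:hamilton}
    \dot x_i=w(x_i),\qquad \dot p_i=-\sum_{j\neq i}(p_i\cdot p_j)\nabla K(x_i-x_j),\qquad\text{where } w=\sum_{j=1}^nK_{x_j}p_j.
\end{equation}
Their speed is $\|w\|$, and they conserve $\sum_ip_i$.

\begin{lemma}\label{lem:kernel}
    The function $\psi$ is increasing, and $\psi(r)/r^2$ is non-increasing. The function $K$ is smooth away from zero, where
    \begin{equation}\label{eq:derivatives}
        |\nabla K(z)|\leq\frac{2\psi(|z|)}{|z|}\quad\text{and}\quad |D^2K(z)|\leq\frac{8\psi(|z|)}{|z|^2}.
    \end{equation}
    If~\eqref{eq:criterion} holds, then a positive, locally absolutely continuous function $r$ with $|\dot r|\leq C(\psi(r)+r)$ cannot tend to zero in finite time.
\end{lemma}
\begin{proof}
    The first assertions follow by differentiating~\eqref{eq:mixture}, using that $(1-e^{-a})/a$ decreases and that $a+a^2/2\leq e^a-1$ for $a>0$. For the last one, it suffices to show $\int_0^1(\psi(r)+r)^{-1}\dd r=\infty$. This is clear if $\psi(r)>r$ for all small $r$. Otherwise, $\psi(r_k)\leq r_k$ along a sequence $r_k\to0$, and each interval $[r_k/2,r_k]$ contributes at least $1/4$.
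\end{proof}

An absolutely continuous path $\lm\colon[0,1]\to\R^{nd}$ is \emph{admissible} if there exists $w\in L^2([0,1],V)$ with $\dot x_i=w_t(x_i)$ almost everywhere for all $i$. Projecting $w_t$ orthogonally onto the span of the fields $K_{x_i(t)}p$ gives the unique such $w$ of least norm. We call it \emph{the field of the path}, and define the action
\begin{displaymath}
    \act(\lm)=\int_0^1\|w_t\|^2\dd t.
\end{displaymath}
For paths in $M$, this equals $\int_0^1g(\dot\lm,\dot\lm)\dd t$. A \emph{relaxed minimizer} is an admissible path of least action among those with the same endpoints.

\begin{lemma}\label{lem:relaxed}
    Any two points of the same component of $M$ are joined by a relaxed minimizer. A relaxed minimizer has constant $\|w_t\|$, and it is a geodesic on every time interval during which it lies in $M$. If it lies in $M$ throughout, it is a minimizing geodesic.
\end{lemma}
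\begin{proof}
    By~\eqref{eq:modulus}, a minimizing sequence is bounded in $H^1$. Along a subsequence, the paths converge uniformly and their fields converge weakly in $L^2([0,1],V)$. As $x\mapsto K_x$ is continuous in norm, we can pass to the limit in $x_i(t)=x_i(0)+\int_0^tw_s(x_i(s))\dd s$, and the limit path is a minimizer. Constancy of $\|w_t\|$ follows by reparametrization. The other claims hold because all piecewise smooth paths in $M$ are admissible.
\end{proof}

Individual momenta may blow up at a collision. The next lemma shows that this cannot be seen from a distance. Given $z_0\in\R^d$ and $\delta>0$, we call a point $x$ \emph{near} if $|x-z_0|\leq\delta$ and \emph{far} if $|x-z_0|\geq4\delta$. Constants in the remainder of this section depend on $n$, $d$, $\kernl$, $\delta$ and a ball $B$ containing all the landmarks.

\begin{lemma}[Near and far landmarks]\label{lem:nearfar}
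    Suppose that each of the points $x_1,\dots,x_n$, which need not be distinct, is near or far. Let $w=\sum_jK_{x_j}p_j$, let $P$ be the sum of the $p_j$ over the near points, and let $f$ be the sum of the $K_{x_j}p_j$ over the far points. Then
    \begin{displaymath}
        |P|\leq C\|w\|\quad\text{and}\quad |Df(x)|\leq C\|w\|\text{ for }|x-z_0|\leq2\delta.
    \end{displaymath}
    In particular, if $x_1$ is the only near point and $|u|\leq\delta$, then $|p_1|\leq C\|w\|$ and
    \begin{equation}\label{eq:local}
        \bigl|w(x_1+u)-w(x_1)+\psi(|u|)p_1\bigr|\leq C\|w\|\,|u|.
    \end{equation}
\end{lemma}
\begin{proof}
    We first show that, for every smooth scalar function $F$,
    \begin{equation}\label{eq:testing}
        \Bigl|\sum_jF(x_j)p_j\Bigr|\leq C\|F\|_{C^{n-1}(B)}\|w\|.
    \end{equation}
    Expanding $e^{2\lambda x_i\cdot x_j}$ in multi-indices $\alpha$ gives $\|w\|^2=\int Q_\lambda\,\mu(\db\lambda)$ with
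    \begin{displaymath}
        Q_\lambda=\sum_\alpha\frac{(2\lambda)^{|\alpha|}}{\alpha!}\Bigl|\sum_jx_j^\alpha e^{-\lambda|x_j|^2}p_j\Bigr|^2.
    \end{displaymath}
    Fix a compact interval $J\subset(0,\infty)$ with $\mu(J)>0$. For $\lambda\in J$, put $F_\lambda(x)=F(x)e^{\lambda|x|^2}$. The Kergin polynomial~\cite{kergin,micchelli}
    \begin{displaymath}
        \Pi(x)=\sum_{k=0}^{n-1}\int_{\Sigma_k}D^kF_\lambda(\theta_0x_1+\dots+\theta_kx_{k+1})[x-x_1,\dots,x-x_k]\dd\theta,
    \end{displaymath}
    where $\Sigma_k$ is the standard simplex of volume $1/k!$, agrees with $F_\lambda$ at $x_1,\dots,x_n$. It has degree less than $n$, and its coefficients are bounded by $C\|F\|_{C^{n-1}(B)}$. Hence
    \begin{displaymath}
        \Bigl|\sum_jF(x_j)p_j\Bigr|^2=\Bigl|\sum_j\Pi(x_j)e^{-\lambda|x_j|^2}p_j\Bigr|^2\leq C\|F\|_{C^{n-1}(B)}^2Q_\lambda,
    \end{displaymath}
    and integration over $J$ yields~\eqref{eq:testing}.

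    Now let $\chi$ be a smooth function equal to one within distance $3\delta$ of $z_0$ and to zero at far points. The bounds on $P$ and $Df(x)$ follow from~\eqref{eq:testing} with $F=\chi$ and with $F=(1-\chi)\partial_kK(x-\cdot)$. If $x_1$ is the only near point, then $w=K_{x_1}p_1+f$, which gives~\eqref{eq:local}.
\end{proof}

We next compute the cost of moving one landmark in the vicinity of another.

\begin{lemma}[Relative action]\label{lem:relative}
    Let $\lm$ be an admissible path with field $w$. Suppose that, during a time interval $I$, the landmark $x_1$ is near, the landmarks $x_3,\dots,x_n$ are far, and $u=x_2-x_1$ satisfies $|u|\leq\delta$. Let $v$ be the field of the path with $x_2$ deleted, and set $b_t(u)=v_t(x_1(t)+u)-v_t(x_1(t))$. Then, almost everywhere on $I$,
    \begin{displaymath}
        \|w_t\|^2=\|v_t\|^2+\ell_t(u,\dot u),\qquad\text{where }\ell_t(u,\dot u)=\frac{|\dot u-b_t(u)|^2}{\sigma_t(u)^2}
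    \end{displaymath}
    for $u\neq0$ and $\ell_t=0$ for $u=0$. The function $\sigma_t$ depends only on the landmarks other than $x_2$, and
    \begin{equation}\label{eq:sigma}
        2\psi(|u|)-C\bigl(\psi(|u|)+|u|\bigr)^2\leq\sigma_t(u)^2\leq2\psi(|u|).
    \end{equation}
    Moreover, for $u\neq0$, the coefficient $p_2$ of $K_{x_2}$ in $w_t$ satisfies $\sigma_t(u)|p_2|\leq\|w_t\|$.
\end{lemma}
\begin{proof}
    Almost everywhere on $\{u=0\}$, we have $\dot u=0$ and $w=v$. For $u\neq0$, let $W$ be the span of the $K_{x_j}$ with $j\neq2$ in the scalar reproducing kernel space. Let $k$ be the component of $K_{x_2}$ orthogonal to $W$, and let $\sigma$ be its norm. Then $k(x_2)=\sigma^2$ and $k$ vanishes at the other landmarks. Thus $w=v+kp_2$ is an orthogonal decomposition, with $p_2=(\dot x_2-v(x_2))/\sigma^2=(\dot u-b(u))/\sigma^2$.

    Since $K_{x_2}-K_{x_1}$ has squared norm $2\psi(|u|)$, the quantity $2\psi(|u|)-\sigma^2$ is the squared norm of its projection onto $W$. That norm is the supremum of $F(x_2)-F(x_1)$ over the unit ball of $W$, which is at most $C(\psi(|u|)+|u|)$ by~\eqref{eq:local}.
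\end{proof}

Consequently, if we replace $u$ on $I$ by another absolutely continuous curve in $\{|u|\leq\delta\}$ with the same endpoints and finite $\int_I\ell$, we obtain an admissible path, and the action changes by the change in $\int_I\ell$.

\section{Geodesically non-convex landmark space}\label{sec:failure}

In this section, we suppose that
\begin{displaymath}
    T(r)=\int_0^r\frac{\db s}{\psi(s)}<\infty.
\end{displaymath}
Then $T$ is an increasing bijection of $(0,\infty)$. Since $r/\psi(r)\leq T(r)$, we have $r=o(\psi(r))$ as $r\downarrow0$.

Fix distinct points $z_1,z_3,\dots,z_n$ and a unit vector $e$, and put $z_2=z_1$. For small $h,\varepsilon>0$, let $U$ be the open set of pairs $(\lm,\lmy)\in M\times M$ with
\begin{displaymath}
    |x_j-z_j|<\varepsilon\quad\text{and}\quad|y_j-z_j-hK(z_j-z_1)e|<\varepsilon\qquad\text{for all }j.
\end{displaymath}
If $d=1$, we also require $x_1<x_2$ and $y_1<y_2$. We use the notation of Lemma~\ref{lem:relative}, with $z_0=z_1$ and with $\delta$ one fifth of the least distance between $z_1,z_3,\dots,z_n$, or $\delta=1$ if $n=2$. The first step is to show that the drift $b_t$ has a definite direction.

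\begin{lemma}\label{lem:drift}
    There is a constant $C$ such that the following holds for all small $h$ and all $\varepsilon$ small in terms of $h$. Each $(\lm,\lmy)\in U$ satisfies $\dist(\lm,\lmy)\leq Ch$. If $\lm$ and $\lmy$ are joined by a minimizing geodesic, then $|u(t)|\leq Ch$ along it and, for all $t$ and all $0<|u|\leq Ch$,
    \begin{equation}\label{eq:drift}
        b_t(u)\cdot e\leq-\tfrac12h\psi(|u|),\qquad|b_t(u)|\leq2h\psi(|u|),\qquad\psi(|u|)\leq\sigma_t(u)^2\leq2\psi(|u|).
    \end{equation}
\end{lemma}
\begin{proof}
    The bounds on $\sigma_t$ follow from~\eqref{eq:sigma}. To estimate the distance, move all landmarks except the second along straight lines, which requires $\|v_t\|\leq Ch$. Join the endpoints of $u$ by a radial segment and a circular arc in $\{0<|u|\leq2\varepsilon\}$, at constant speed for the metric $|\db u|^2/\psi(|u|)$. The length of this curve is at most $C\int_0^{2\varepsilon}\psi^{-1/2}$, which tends to zero with $\varepsilon$. Since $|b_t|\leq Ch\psi$ by~\eqref{eq:local}, Lemma~\ref{lem:relative} shows that the action is at most $Ch^2$ for small $\varepsilon$. We may also assume $\varepsilon\leq h^2$.

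    A minimizing geodesic therefore has $\|w_t\|\leq Ch$, and each $x_j(t)$ stays within $Ch$ of $z_j$. Put $\boldsymbol\pi=(p_1+p_2,p_3,\dots,p_n)$. Applying Lemma~\ref{lem:nearfar} around each $z_j$ gives $|\boldsymbol\pi|\leq Ch$ and, by~\eqref{eq:hamilton}, $|\dot p_k|\leq Ch^2$ for $k\geq3$. Conservation of the total momentum then yields $|\dot{\boldsymbol\pi}|\leq Ch^2$.

    Write
    \begin{displaymath}
        w=K_{x_1}(p_1+p_2)+\sum_{k\geq3}K_{x_k}p_k+(K_{x_2}-K_{x_1})p_2.
    \end{displaymath}
    At the points $x_1,x_3,\dots,x_n$, the last term is bounded by $C\psi(|u|)|p_2|$. By Lemma~\ref{lem:relative}, this is at most $Ch\sqrt{\psi(|u|)}=o(h)$ as $h\downarrow0$. Let $G$ be the matrix $(K(z_j-z_k))_{j,k\neq2}$. We conclude that $\xi=(\dot x_1,\dot x_3,\dots,\dot x_n)$ equals $G\boldsymbol\pi(0)+o(h)$, uniformly in $t$. Integrating over $[0,1]$ and using the endpoint conditions, we obtain
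    \begin{displaymath}
        \xi(t)=G\,(he,0,\dots,0)+o(h).
    \end{displaymath}
    The coefficient of $K_{x_1}$ in $v_t$ is thus $he+o(h)$. By~\eqref{eq:local} and $|u|=o(\psi(|u|))$, it follows that $b_t(u)=-h\psi(|u|)(e+o(1))$ for $|u|\leq Ch$.
\end{proof}

The rest of the argument is modeled on the energy method for dead cores in free boundary problems, see~\cite{ADS}.

\begin{proof}[Proof of Proposition~\ref{propn:failure}]
    Fix $h\leq1/2$ as in Lemma~\ref{lem:drift}, and suppose that a pair in $U$ is joined by a minimizing geodesic. For $t\in(0,\frac12]$, set
    \begin{displaymath}
        I_t=[\tfrac12-t,\tfrac12+t],\qquad r_\pm=|u(\tfrac12\pm t)|,\qquad S(t)=r_-+r_+,\qquad E(t)=\int_{I_t}\psi(|u(s)|)\dd s.
    \end{displaymath}
    As the geodesic lies in $M$, we have $E(t)>0$. We claim that, with $\kappa=h^2/36$,
    \begin{equation}\label{eq:deadcore}
        S(t)\geq m(t):=\min\{\kappa E(t),T^{-1}(t)\}.
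    \end{equation}

    If $T(r_-)+T(r_+)\geq2t$, then $S(t)\geq T^{-1}(t)$. Suppose instead that $T(r_-)+T(r_+)<2t$. For small $a>0$, replace $u$ on $I_t$ by a curve which moves radially inward at speed $\psi(|u|)$ to radius $a$, turns along the sphere of radius $a$ at speed $\psi(a)$, waits, and moves radially outward at speed $\psi(|u|)$. No turn is needed if $d=1$. There is enough time for this because $a/\psi(a)\to0$. The new path lies in $M$, and~\eqref{eq:drift} gives $\ell\leq4\psi(|u|)$ along it. Its relative action is therefore at most $4(S(t)+\pi a+\psi(a))$. Letting $a\downarrow0$, we see that the geodesic satisfies
    \begin{displaymath}
        \int_{I_t}\ell\dd s\leq4S(t).
    \end{displaymath}
    On the other hand, \eqref{eq:drift} implies that, along the geodesic,
    \begin{displaymath}
        \dot u\cdot e+\frac h2\psi(|u|)\leq|\dot u-b|\leq\sqrt{2\psi(|u|)\ell}\leq\frac h4\psi(|u|)+\frac{2\ell}{h}.
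    \end{displaymath}
    Integration over $I_t$ gives $hE(t)/4\leq S(t)+8S(t)/h$, and~\eqref{eq:deadcore} follows.

    By Lemma~\ref{lem:kernel} and~\eqref{eq:deadcore}, we have
    \begin{displaymath}
        E'=\psi(r_-)+\psi(r_+)\geq\psi(S/2)\geq\psi(m)/4,
    \end{displaymath}
    while $(T^{-1})'=\psi\circ T^{-1}$. The positive function $m$ thus satisfies $m'\geq\kappa\psi(m)/4$ almost everywhere, so that $T(m(\frac12))\geq\kappa/8$. However, $m(\frac12)\leq S(\frac12)\leq4\varepsilon$. This is a contradiction once $T(4\varepsilon)<\kappa/8$.
\end{proof}

\section{Geodesically convex landmark space on the line}\label{sec:line}

We begin with an observation valid in all dimensions. By Carath\'eodory's existence theorem, every $v\in L^2([0,1],V)$ has integral curves through every point, forward and backward in time, although they need not be unique.

\begin{lemma}[Passive landmarks]\label{lem:passive}
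    Let $\lm$ be a relaxed minimizer with field $w$, and let $v$ be the field of the path obtained by deleting some of its landmarks. Suppose that, for each deleted landmark $x_j$, an integral curve of $v$ on $[s,s']$ joins $x_j(s)$ to $x_j(s')$. Then $w=v$ almost everywhere on $[s,s']$.
\end{lemma}
\begin{proof}
    Substituting these curves gives an admissible path whose action on $[s,s']$ is at most $\int_s^{s'}\|v_t\|^2\dd t$. Since $v_t$ is an orthogonal projection of $w_t$, we have $\|w_t\|^2=\|v_t\|^2+\|w_t-v_t\|^2$, and the claim follows from minimality.
\end{proof}

On the line, the maximum and the minimum of two integral curves of a field are again integral curves of that field.

\begin{proof}[Proof of Proposition~\ref{propn:line}]
    We label the landmarks so that both endpoints are increasing. Sorting the landmarks at each time changes neither the action nor the collision times. It therefore suffices to consider a relaxed minimizer with $x_1(t)\leq\dots\leq x_n(t)$ for all $t$.

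    Suppose that it contains a collision. Let $k$ be the largest index for which $x_{k-1}$ and $x_k$ ever meet, and let $t_1\leq t_2$ be the first and last times at which they do. Then $0<t_1\leq t_2<1$, and $x_k$ never meets a landmark of larger index.

    \subparagraph{Step 1: The landmark $x_k$ is passive on $[0,t_1]$ or on $[t_2,1]$.}
    Let $v$ be the field of the path with $x_k$ deleted, and let $q$ be an integral curve of $v$ with $q(0)=x_k(0)$. Replacing $q$ by $\max\{q,x_{k-1}\}$, we may assume $q\geq x_{k-1}$, and hence $q(t_1)\geq x_k(t_1)$. If $q$ meets $x_k$ at some time in $[t_1,1]$, then $w=v$ on $[0,t_1]$ by Lemma~\ref{lem:passive}. Otherwise, $q(1)>x_k(1)$.

    In the same way, take an integral curve $\tilde q\geq x_{k-1}$ of $v$ with $\tilde q(1)=x_k(1)$. Either $w=v$ on $[t_2,1]$, or $\tilde q(0)>x_k(0)$.

    If both $q(1)>x_k(1)$ and $\tilde q(0)>x_k(0)$, then $q$ and $\tilde q$ cross. Following first $q$ and then $\tilde q$ joins $x_k(0)$ to $x_k(1)$, so that $w=v$ on $[0,1]$. After reversing time if necessary, we may thus assume that $w=v$ on $[0,t_1]$.

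    \subparagraph{Step 2: The interior landmarks of the cluster are passive.}
    Let $i$ be the smallest index with $x_i(t_1)=x_k(t_1)$, and let $v'$ be the field of the path with all $x_j$ for $i<j<k$ deleted. For each such $j$, take an integral curve of $v'$ forward from $x_j(0)$ and one backward from $x_j(1)$. By taking maxima with $x_i$ and minima with $x_k$, we can confine both between $x_i$ and $x_k$. They then meet at time $t_1$, and Lemma~\ref{lem:passive} gives $w=v'$ on $[0,1]$.

    \subparagraph{Step 3: The collision is impossible.}
    For $t<t_1$, the point $x_k(t)$ differs from all other landmarks. By Steps~1 and~2 and linear independence, $w_t$ is therefore a combination of the $K_{x_j(t)}$ with $j\leq i$ or $j>k$, for almost all $t<t_1$. Among these points, only $x_i$ approaches $x_k(t_1)$ as $t\uparrow t_1$. Hence~\eqref{eq:local} applies, and $r=x_k-x_i$ satisfies
    \begin{displaymath}
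        |\dot r|=|w_t(x_k)-w_t(x_i)|\leq C(\psi(r)+r)
    \end{displaymath}
    for $t$ slightly less than $t_1$. As $r>0$ before $t_1$ and $r(t_1)=0$, this contradicts Lemma~\ref{lem:kernel}.
\end{proof}

\section{Two-landmark collisions in higher dimensions}\label{sec:binary}

We put
\begin{displaymath}
    \rho(r)=\int_0^r\frac{\db s}{\sqrt{2\psi(s)}}.
\end{displaymath}
As in~\cite{HPS}, it follows from~\eqref{eq:modulus} that an admissible path needs length $\int\|w_t\|\dd t\geq\rho(r)$ to bring together two landmarks at distance $r$. We may therefore assume that $\rho$ is finite, since otherwise no collision occurs. Then $r/\sqrt{2\psi(r)}\leq\rho(r)$, and so $r^2=o(\psi(r))$ as $r\downarrow0$.

We first show that, under~\eqref{eq:criterion}, an isolated pair can only collide at non-zero speed. The quantity $D$ below is the one conserved by the two-landmark system in~\cite[Section~6]{HPS}.

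\begin{lemma}\label{lem:speed}
    Suppose that~\eqref{eq:criterion} holds. Consider a geodesic on $[0,t_1)$ such that, as $t\uparrow t_1$, the landmarks $x_1$ and $x_2$ tend to a point which is not the limit of any other landmark. Then, for $u=x_2-x_1$, the quantity $|\dot u|^2/\psi(|u|)$ has a finite positive limit as $t\uparrow t_1$.
\end{lemma}
\begin{proof}
    We abbreviate $\psi=\psi(|u|)$ and consider $t$ close to $t_1$. By Lemma~\ref{lem:nearfar}, the momentum $P=p_1+p_2$ is bounded, and~\eqref{eq:hamilton} gives
    \begin{gather*}
        \dot u=\psi\,(p_2-p_1)+O(|u|),\\
        \dot p_1=(p_1\cdot p_2)\nabla K(u)+O(|p_1|),\qquad\dot p_2=-(p_1\cdot p_2)\nabla K(u)+O(|p_2|).
    \end{gather*}
    Set $D=-\psi\,p_1\cdot p_2$, so that
    \begin{displaymath}
        \psi|p_2-p_1|^2=4D+\psi|P|^2\quad\text{and}\quad\psi|p_1||p_2|\leq D+\tfrac12\psi|P|^2.
    \end{displaymath}
    In $\dot D$, the leading terms cancel. By~\eqref{eq:derivatives}, the other terms are $O(\psi|p_1||p_2|)$. Thus $|\dot D|\leq C(|D|+\psi)$, and $D$ has a finite limit $D_1\geq0$. Since $|u|^2=o(\psi)$, we obtain $|\dot u|^2/\psi\to4D_1$.

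    Suppose that $D_1=0$, and let $R(t)=\sup_{t\leq s<t_1}|u(s)|$. Gr\"onwall's inequality, applied backward from $t_1$, gives $|D(t)|\leq C\psi(R(t))$. Hence $|\dot u|\leq C(\psi(R)+R)$, and the same bound holds for $|\dot R|$. As $R$ is positive and tends to zero, this contradicts Lemma~\ref{lem:kernel}.
\end{proof}

The next lemma provides scales at which it is shorter to go around a collision than through it.

\begin{lemma}\label{lem:detour}
    Suppose that~\eqref{eq:criterion} holds and $d\geq2$, and let $\kappa=5\pi/16<1$. There are arbitrarily small $r>0$ such that any two points of the sphere $\{|u|=r\}$ are joined on it by an arc of length at most $2\kappa\rho(r)$ for the metric $|\db u|^2/(2\psi(|u|))$.
\end{lemma}
\begin{proof}
    A half circle has length $\pi r\rho'(r)$, so we need $r\rho'(r)\leq\frac58\rho(r)$. If this failed for all small $r$, integration would give $\rho(r)\leq Cr^{5/8}$. Together with $r/\sqrt{2\psi(r)}\leq\rho(r)$, this implies $\psi(r)\geq r^{3/4}/(2C^2)$, contrary to~\eqref{eq:criterion}.
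\end{proof}

\begin{proof}[Proof of Proposition~\ref{propn:binary}]
    Let $t_1\in(0,1)$ be the first collision time of a relaxed minimizer. Suppose that $x_1(t_1)=x_2(t_1)$ and that no other landmark is at this point. Then Lemma~\ref{lem:relative} applies for $t$ close to $t_1$, and Lemma~\ref{lem:speed} applies on $[0,t_1)$.

    Take a small $r$ from Lemma~\ref{lem:detour}. Let $t_-$ be the last time before $t_1$ with $|u|=r$, and put $\tau=t_1-t_-$, which tends to zero with $r$. Let $t_+$ be the first time after $t_1$ with $|u|=r$, or $t_1+9\tau$ if that is earlier. For curves $\gamma$ in $\{|u|\leq r\}$ defined on $I=[t_-,t_+]$, set
    \begin{displaymath}
        B(\gamma)=\int_I\frac{|\dot\gamma|^2}{2\psi(|\gamma|)}\dd t,
    \end{displaymath}
    where the integrand is zero on $\{\gamma=0\}$. By~\eqref{eq:local} and~\eqref{eq:sigma}, we have $\sigma_t^2=(2+o(1))\psi$ and $|b_t|/\sigma_t=o(1)$ on $\{0<|u|\leq r\}$ as $r\downarrow0$. Since $|I|\leq10\tau$, it follows that
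    \begin{equation}\label{eq:compare}
        \Bigl(\int_I\ell_t(\gamma,\dot\gamma)\dd t\Bigr)^{1/2}=(1+o(1))\sqrt{B(\gamma)}+o(\sqrt\tau),
    \end{equation}
    uniformly in $\gamma$. By Lemma~\ref{lem:speed}, $B(u)\geq c_0\tau$ for some $c_0>0$ independent of $r$. We now construct a competitor $\gamma$ with the same endpoints as $u$ and with constant speed for the metric of Lemma~\ref{lem:detour}.

    \subparagraph{Case 1: $|u(t_+)|=r$.} The curve $u$ has length at least $2\rho(r)$, so $B(u)\geq4\rho(r)^2/|I|$. The arc $\gamma$ from Lemma~\ref{lem:detour} satisfies $B(\gamma)\leq\kappa^2B(u)$.

    \subparagraph{Case 2: $|u(t_+)|<r$.} Here $|I|=10\tau$ and $B(u)\geq\rho(r)^2/\tau$. An arc followed by a radial segment gives a curve $\gamma$ of length at most $3\rho(r)$, so that $B(\gamma)\leq\frac9{10}B(u)$.

    \medskip
    In both cases, \eqref{eq:compare} shows that replacing $u$ by $\gamma$ strictly decreases the action if $r$ is small. This contradicts minimality.
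\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Necessity of~\eqref{eq:criterion} is Proposition~\ref{propn:failure}. Sufficiency follows from Lemma~\ref{lem:relaxed}, combined with Proposition~\ref{propn:line} if $d=1$ and with Proposition~\ref{propn:binary} if $d\geq2$ and $n=2$.
\end{proof}

For more landmarks, we obtain an existence result which places no restriction on close pairs.

\begin{corollary}\label{cor:triple}
    Suppose that~\eqref{eq:criterion} holds, $d\geq2$ and $n\geq3$. For $\lm\in M$, let $\Delta(\lm)$ be the least diameter of a set of three of its landmarks. If $\dist(\lm,\lmy)<\rho(\Delta(\lm))+\rho(\Delta(\lmy))$, then $\lm$ and $\lmy$ are joined by a minimizing geodesic.
\end{corollary}
\begin{proof}
    A relaxed minimizer has length at most $\dist(\lm,\lmy)$. A path with a triple collision has length at least $\rho(\Delta(\lm))$ before the collision and at least $\rho(\Delta(\lmy))$ after it. Proposition~\ref{propn:binary} therefore excludes all collisions.
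\end{proof}

\section{Geodesics with small total momentum}\label{sec:uniform}

In this section, we suppose that $\psi(r)\leq\Lambda r$ for all $r$, and $C$ denotes absolute constants. By~\eqref{eq:derivatives}, the function $K$ is $2\Lambda$-Lipschitz and $|D^2K(z)|\leq8\Lambda/|z|$. The following estimates take the place of a bound on $D^2K$.

\begin{lemma}\label{lem:second}
    For $a,\alpha,\beta\in\R^d$, with $a\neq0$ in~\eqref{eq:taylor} and $\alpha\neq0$ in~\eqref{eq:mixed}, we have
    \begin{align}
        |K(a+\beta)-K(a)-\nabla K(a)\cdot\beta|&\leq\frac{C\Lambda|\beta|^2}{|a|+|\beta|},\label{eq:taylor}\\
        |K(a+\alpha+\beta)-K(a+\beta)-K(a+\alpha)+K(a)|&\leq\frac{C\Lambda|\alpha||\beta|}{|a|+|\alpha|+|\beta|}.\label{eq:mixed}
    \end{align}
\end{lemma}
\begin{proof}
    Whenever $a$ and $a+\beta$ are non-zero,
    \begin{equation}\label{eq:gradient}
        |\nabla K(a+\beta)-\nabla K(a)|\leq\frac{24\Lambda|\beta|}{|a|+|\beta|}.
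    \end{equation}
    This follows from the bound on $D^2K$ if $|\beta|\leq|a|/2$, and from $|\nabla K|\leq2\Lambda$ otherwise. Integrating along the segment from $a$ to $a+\beta$ gives~\eqref{eq:taylor}. If $|a|\geq2|\alpha|$, then~\eqref{eq:mixed} follows by integrating~\eqref{eq:gradient} at the points $a+\theta\alpha$ over $\theta\in[0,1]$. If $|a|<2|\alpha|$, it follows from the Lipschitz bound $4\Lambda\min\{|\alpha|,|\beta|\}$ for its left-hand side.
\end{proof}

Let $\eta=c/\Lambda$ with $c\leq1/8$ to be fixed below, and let $(\lm(t),\mom(t))$ solve~\eqref{eq:hamilton} with $\sum_i|p_i(0)|\leq\eta$. The sum $m=\sum_i|p_i|$ satisfies $\dot m\leq2\Lambda m^2$, so $m\leq2\eta$ up to time one. The field of the geodesic is therefore $4c$-Lipschitz, and $r_{ij}=|x_i-x_j|$ satisfies
\begin{equation}\label{eq:distortion}
    |\dot r_{ij}|\leq4c\,r_{ij}.
\end{equation}
Hence the geodesic exists on $[0,1]$ and changes each $r_{ij}$ by a factor between $\frac12$ and $2$.

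To compare it with an arbitrary path, we attach the momenta of the geodesic to the landmarks of that path.

\begin{lemma}\label{lem:calibration}
    If $c$ is a sufficiently small absolute constant, then every admissible path $\lmz$ with $\lmz(0)=\lm(0)$ satisfies
    \begin{equation}\label{eq:calibration}
        \act(\lmz)\geq\act(\lm)+2\sum_{i=1}^np_i(1)\cdot\bigl(z_i(1)-x_i(1)\bigr),
    \end{equation}
    with equality only if $\lmz=\lm$.
\end{lemma}
\begin{proof}
    Let $w$ be the field of $\lmz$, and define
    \begin{displaymath}
        f_t=w_t-\sum_jK_{z_j(t)}p_j(t),\qquad H_t(\lmz)=\sum_{i,j}K(z_i-z_j)\,p_i(t)\cdot p_j(t).
    \end{displaymath}
    The reproducing property gives $\|w_t\|^2=\|f_t\|^2+2\mom\cdot\dot\lmz-H_t(\lmz)$. Along the geodesic, we have $g(\dot\lm,\dot\lm)=2\mom\cdot\dot\lm-H_t(\lm)$ and $2\dot\mom=-\nabla H_t(\lm)$. Subtracting and integrating by parts, we find
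    \begin{equation}\label{eq:identity}
        \act(\lmz)-\act(\lm)=2\mom(1)\cdot(\lmz(1)-\lm(1))+\int_0^1\bigl(\|f_t\|^2-R_t\bigr)\dd t,
    \end{equation}
    where $R_t=H_t(\lmz)-H_t(\lm)-\nabla H_t(\lm)\cdot(\lmz-\lm)$.

    We measure the deviation of $\lmz$ from $\lm$ by
    \begin{displaymath}
        \beta_{ij}=(z_i-z_j)-(x_i-x_j),\qquad s_{ij}=r_{ij}+|\beta_{ij}|,\qquad N_{ij}=\frac{|\beta_{ij}|}{\sqrt{s_{ij}}},\qquad N=\max_{i\neq j}N_{ij}.
    \end{displaymath}
    By~\eqref{eq:taylor} and $m\leq2\eta$,
    \begin{equation}\label{eq:remainder}
        |R_t|\leq C\Lambda\eta^2N(t)^2.
    \end{equation}

    It remains to bound $N$ in terms of $f$. For $i\neq j$, we have
    \begin{displaymath}
        \dot\beta_{ij}=f_t(z_i)-f_t(z_j)+\sum_k\Gamma_{ijk}\,p_k,
    \end{displaymath}
    where $\Gamma_{ijk}=K(z_i-z_k)-K(z_j-z_k)-K(x_i-x_k)+K(x_j-x_k)$. Set $a=x_j-x_k$, $\alpha=x_i-x_j$ and $\beta=\beta_{jk}$, so that $z_j-z_k=a+\beta$ and $z_i-z_k=a+\alpha+\beta+\beta_{ij}$. The Lipschitz bound and~\eqref{eq:mixed} yield
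    \begin{displaymath}
        |\Gamma_{ijk}|\leq2\Lambda|\beta_{ij}|+\frac{C\Lambda\,r_{ij}|\beta_{jk}|}{r_{ij}+s_{jk}}
        \leq2\Lambda N\sqrt{s_{ij}}+\frac{C\Lambda N\,r_{ij}}{\sqrt{r_{ij}+s_{jk}}}\leq C\Lambda N\sqrt{s_{ij}},
    \end{displaymath}
    where $\beta_{jj}=0$ and $s_{jj}=0$. Moreover, $|f_t(z_i)-f_t(z_j)|\leq\sqrt{2\Lambda s_{ij}}\,\|f_t\|$ by~\eqref{eq:modulus}. Together with~\eqref{eq:distortion}, this shows that, almost everywhere,
    \begin{displaymath}
        \dot N_{ij}\leq\frac{|\dot\beta_{ij}|}{\sqrt{s_{ij}}}+\frac{|\dot r_{ij}|}{2s_{ij}}N_{ij}\leq\sqrt{2\Lambda}\,\|f_t\|+CcN.
    \end{displaymath}
    Since $N(0)=0$, Gr\"onwall's inequality gives $N(t)^2\leq C\Lambda\int_0^1\|f_s\|^2\dd s$. By~\eqref{eq:remainder},
    \begin{displaymath}
        \int_0^1|R_t|\dd t\leq Cc^2\int_0^1\|f_t\|^2\dd t.
    \end{displaymath}
    Choosing $c$ with $Cc^2\leq1/2$, we obtain~\eqref{eq:calibration} from~\eqref{eq:identity}. Equality forces $f=0$ and hence $N=0$. In that case, $\dot z_i=\sum_jK(x_i-x_j)p_j=\dot x_i$ for all $i$, and so $\lmz=\lm$.
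\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
    Existence and the distortion bound were shown above. Unique minimality is Lemma~\ref{lem:calibration} for paths with $\lmz(1)=\lm(1)$.

    For the converse, we use the head-on geodesics of~\cite[Section~3]{HPS}. Take two landmarks at distance $r_0$, with opposite momenta of norm $\eta/2$ directed toward each other. Their distance satisfies $\dot r=-2\psi(r)|p_1|$, and $\psi(r)|p_1|^2$ is conserved. As long as $r\geq r_0/2$, Lemma~\ref{lem:kernel} therefore gives
    \begin{displaymath}
        \dot r=-\eta\sqrt{\psi(r_0)\psi(r)}\leq-\tfrac12\eta\psi(r_0).
    \end{displaymath}
    If $r\geq r_0/2$ holds up to time one, then $\psi(r_0)\leq r_0/\eta$. As $r_0$ was arbitrary, $\Lambda\leq1/\eta$.
\end{proof}

For Sobolev metrics with $s<(d+1)/2$, these head-on geodesics collide at a time comparable to $r_0^{d+1-2s}/\eta$, which tends to zero with $r_0$. Below the threshold, even the existence part of Theorem~\ref{thm:uniform} thus fails.

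We close with inexact matching, in which the endpoint constraint is replaced by a data term.

\begin{corollary}\label{cor:inexact}
    Suppose that $\Lambda<\infty$, let $\eta=c/\Lambda$, and fix $\lm^0\in M$. Let $F\colon\R^{nd}\to\R$ be convex and $C^1$, and suppose that $\sum_i|\nabla_{y_i}F(\lmy)|\leq\eta$ whenever $\max_i|y_i-x_i^0|\leq2\eta$. Then $\act(\lmz)+F(\lmz(1))$ has a unique minimizer among admissible paths starting from $\lm^0$, and this minimizer is a geodesic in $M$.
\end{corollary}
\begin{proof}
    Consider the geodesics from $\lm^0$ with $\mom(0)$ in the ball $\{\sum_i|p_i|\leq\eta\}$. They satisfy $|x_i(1)-x_i^0|\leq2\eta$. Along each of them, \eqref{eq:hamilton} is a linear equation for $p_i$ whose coefficient matrix has norm at most $4c$. Hence $p_i(1)=L_ip_i(0)$ for matrices $L_i$ which depend continuously on $\mom(0)$ and satisfy $|L_i^{-1}|\leq2$. The continuous map
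    \begin{displaymath}
        \mom(0)\mapsto\Bigl(-\tfrac12L_i^{-1}\nabla_{y_i}F(\lm(1))\Bigr)_{i=1}^n
    \end{displaymath}
    sends the ball to itself, and so it has a fixed point by Brouwer's theorem. For the corresponding geodesic, $2\mom(1)=-\nabla F(\lm(1))$. Adding the inequality
    \begin{displaymath}
        F(\lmz(1))\geq F(\lm(1))+\nabla F(\lm(1))\cdot(\lmz(1)-\lm(1))
    \end{displaymath}
    to~\eqref{eq:calibration} shows that it is the unique minimizer.
\end{proof}

For the usual data term $F(\lmy)=\frac{\lambda}{n}\sum_i|y_i-y_i^*|^2$, the hypothesis holds as soon as
\begin{displaymath}
    2\lambda\bigl(\max_i|x_i^0-y_i^*|+2\eta\bigr)\leq\eta.
\end{displaymath}
This condition involves neither the number of landmarks nor their separation.

\begin{thebibliography}{99}

\bibitem{ADS} S.~N. Antontsev, J.~I. D\'iaz and S.~Shmarev. \emph{Energy Methods for Free Boundary Problems}. Birkh\"auser, 2002.

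\bibitem{BBM} M.~Bauer, M.~Bruveris and P.~W. Michor. Overview of the geometries of shape spaces and diffeomorphism groups. \emph{J. Math. Imaging Vision}, 50:60--97, 2014.

\bibitem{beg} M.~F. Beg, M.~I. Miller, A.~Trouv\'e and L.~Younes. Computing large deformation metric mappings via geodesic flows of diffeomorphisms. \emph{Int. J. Comput. Vis.}, 61:139--157, 2005.

\bibitem{brenier} Y.~Brenier. The least action principle and the related concept of generalized flows for incompressible perfect fluids. \emph{J. Amer. Math. Soc.}, 2:225--255, 1989.

\bibitem{DNTV} S.~Di~Marino, A.~Natale, R.~Tahraoui and F.-X. Vialard. Metric completion of $\mathrm{Diff}([0,1])$ with the $H^1$ right-invariant metric. arXiv:1906.09139, 2019.

\bibitem{GV} T.~Gallou\"et and F.-X. Vialard. The Camassa--Holm equation as an incompressible Euler equation: a geometric point of view. \emph{J. Differential Equations}, 264:4199--4234, 2018.

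\bibitem{HPS} K.~Habermann, S.~C. Preston and S.~Sommer. Characterization of geodesic completeness for landmark space. arXiv:2503.10611, 2025.

\bibitem{JM} S.~C. Joshi and M.~I. Miller. Landmark matching via large deformation diffeomorphisms. \emph{IEEE Trans. Image Process.}, 9:1357--1370, 2000.

\bibitem{kergin} P.~Kergin. A natural interpolation of $C^K$ functions. \emph{J. Approx. Theory}, 29:278--293, 1980.

\bibitem{marchal} C.~Marchal. How the method of minimization of action avoids singularities. \emph{Celestial Mech. Dynam. Astronom.}, 83:325--353, 2002.

\bibitem{micchelli} C.~A. Micchelli. A constructive approach to Kergin interpolation in $\R^k$: multivariate B-splines and Lagrange interpolation. \emph{Rocky Mountain J. Math.}, 10:485--497, 1980.

\bibitem{MMM} M.~Micheli, P.~W. Michor and D.~Mumford. Sectional curvature in terms of the cometric, with applications to the Riemannian manifolds of landmarks. \emph{SIAM J. Imaging Sci.}, 5:394--433, 2012.

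\bibitem{schoenberg} I.~J. Schoenberg. Metric spaces and completely monotone functions. \emph{Ann. of Math.}, 39:811--841, 1938.

\bibitem{wolpert} S.~A. Wolpert. Geodesic length functions and the Nielsen problem. \emph{J. Differential Geom.}, 25:275--296, 1987.

\bibitem{younes} L.~Younes. \emph{Shapes and Diffeomorphisms}. Springer, 2010.

\end{thebibliography}

\end{document}
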